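# Explosive instability of pusher suspensions at every concentration

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the kinetic model of Saintillan and Shelley, the isotropic state of a suspension of pushers is linearly stable below a critical concentration. We prove that, in the limit of weak diffusion, it is nevertheless nonlinearly unstable at every concentration. Without diffusion, perturbations that are arbitrarily small in $H^s_xL^2_p$ grow like $(T-t)^{-3/2}$ until they drive a fluid flow of order one, and there is an orbit leaving the isotropic state at $t=-\infty$. With rotational diffusion $\nu$, perturbations of size $O(\nu^{1/2})$ produce the same transition. The growth is carried by an exact self-similar solution of a critical layer equation, in which an accelerating wave traps a group of swimmers.

## 1. The model and main results

Swimming bacteria can set a fluid in motion on scales much larger than one cell. The standard mean-field description of this effect is due to Saintillan and Shelley [13]. In dimensionless form, the probability density $\Psi(t,x,p)$ of swimmers with position $x\in\mathbb T^3=(\mathbb R/\mathbb Z)^3$ and orientation $p\in\mathbb S^2$ solves

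$$
\begin{aligned}
&\partial_t\Psi+(p+u)\cdot\nabla_x\Psi+\nabla_p\cdot\big(\mathbb P_{p^\perp}[(\gamma E(u)+W(u))p]\,\Psi\big)=\nu\Delta_p\Psi+\kappa\Delta_x\Psi,\\
&-\Delta_xu+\nabla_x\Pi=\iota\,\nabla_x\cdot\int_{\mathbb S^2}\Psi\,p\otimes p\,dp,\qquad \nabla_x\cdot u=0 .
\end{aligned}\tag{1.1}
$$

The velocity $u$ has zero mean, and $E(u)$, $W(u)$ are the symmetric and skew parts of $(\partial_ju_i)_{ij}$. The shape factor $\gamma\in[-1,1]$ is positive for elongated particles. The number $|\iota|$ is proportional to the concentration, with $\iota>0$ for pullers and $\iota<0$ for pushers. We write $\psi=\Psi-\frac1{4\pi}$.

The onset of collective motion is usually identified with the linear instability of $\psi=0$. For $\gamma>0$ and $\nu=\kappa=0$, pullers are always linearly stable, and pushers are linearly stable when

$$
\frac{\gamma|\iota|}{2\pi}<\Gamma_c=\frac4{3\pi b_c^2(1-b_c^2)},\qquad b_c\approx0.623. \tag{1.2}
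$$

Decay of the linearized flow in this range was proved by Albritton and Ohm [1] and by Coti Zelati, Dietert and Gérard-Varet [4]. In [5], the latter authors obtained nonlinear stability under (1.2), for small $\nu>0$ and

$$
\|\psi^{\rm in}\|_{H^s_xL^2_p}\le\delta_0\nu^{3/2}.
$$

They raised the problem of the true size of this threshold.

A more basic question comes first. If one only asks that the suspension stay close to isotropy, must the threshold depend on $\nu$ at all? For pullers it need not. Smooth solutions satisfy the entropy inequality [13, 1]

$$
\frac d{dt}\iint\Psi\ln(4\pi\Psi)\le-\frac{3\gamma}{\iota}\|\nabla u\|_{L^2}^2 ,
$$

so Pinsker's inequality gives, for all $\nu,\kappa\ge0$,

$$
\|\psi(t)\|_{L^1}^2\le8\pi\|\psi^{\rm in}\|_{L^2}^2\qquad\text{if }\gamma\iota>0. \tag{1.3}
$$

We show that no stability statement of this kind holds for pushers, however dilute they are.

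### 1.1. Statement and sketch of proof

**Theorem 1.** *Assume $\gamma\iota<0$. There exist $\delta,T_0>0$, depending only on $\gamma$ and $\iota$, with the following property. For all $T\ge2T_0$ and all $\nu,\kappa\ge0$ such that*

$$
\nu T^3+\kappa T\le\delta,
$$

*system (1.1) has a global smooth solution $\Psi>0$ of unit mass such that:*

1. *The initial perturbation is small: for all $s,s'\ge0$,*
$$\|\psi^{\rm in}\|_{H^s_xH^{s'}_p}\lesssim_{s,s'}T^{s'-3/2}.$$
2. *For $0\le t\le T-T_0$,*
$$\|\psi(t)\|_{L^2}\sim(T-t)^{-3/2},\qquad\|\psi(t)\|_{L^\infty}\lesssim(T-t)^{-1}.$$
3. *At some time $t_*\le T$,*
$$\|\psi(t_*)\|_{L^1}\ge\delta,\qquad\min_{x\in\mathbb T^3}|u(t_*,x)|\ge\delta .$$

No spectral assumption is made. Together with (1.3), the theorem shows that Lyapunov stability from $H^s_xL^2_p$ to $L^1$, uniformly in the diffusion, is decided by the sign of $\gamma\iota$. The critical concentration in (1.2) plays no role.

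For $\nu=\kappa=0$, letting $T\to\infty$ gives nonlinear instability of a linearly stable state. For small $\nu>0$ and $\kappa\le\nu^{1/3}$, we may take $T\sim\nu^{-1/3}$. Then data with

$$
\|\psi^{\rm in}\|_{H^s_xL^2_p}\lesssim_s\nu^{1/2}
$$

generate a flow whose size is independent of $\nu$. In particular, the exponent $3/2$ of [5] cannot be lowered below $1/2$, even if the conclusion is weakened to smallness of $u$.

Without diffusion, the initial time can be sent to $-\infty$.

**Theorem 2.** *Assume $\gamma\iota<0$ and $\nu=\kappa=0$. Then (1.1) has a continuous solution $\Psi\ge0$, defined for all $t\in\mathbb R$, such that*

$$
\|\psi(t)\|_{L^2}\sim|t|^{-3/2},\qquad\|\psi(t)\|_{L^\infty}\lesssim|t|^{-1}\qquad\text{for }t\le-T_0 .
$$

The data in Theorem 1 are smooth, but they are small only below $H^{3/2}$ regularity in $p$. We make no claim about data that are small in stronger norms, or about the behaviour after $t_*$.

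The mechanism has precedents in plasma physics. Dupree [6] argued that phase-space holes can grow in a linearly stable plasma; see also Lesur and Diamond [7]. Berk, Breizman and Pekker [3] found explosive solutions of a cubic amplitude equation near marginal stability. For (1.1), Ohm and Shelley [12] found subcritical bifurcations near the linear threshold. These works are formal or numerical.

On the rigorous side, the regularity $3/2$ is that of the small BGK waves of Lin and Zeng [9]. The size $\nu^{1/2}$ appears in the work of Li, Masmoudi and Zhao on Couette flow [8], and of Zhao and Zi on the Vlasov–Poisson–Fokker–Planck system [14]. There, a secondary linear instability amplifies a perturbation by a large factor, but the solution is followed only while it is still small. Here we follow it to order one.

The proof has four steps.

- For helically symmetric solutions, (1.1) reduces to an equation on $\mathbb S^2$ driven by one complex moment (Section 2).
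- Near a circle $p_3=c$, this equation has a scale-invariant limit, for which we construct a self-similar solution (Section 3).
- In self-similar variables, that solution has only finitely many directions that are not contracted (Section 4).
- A topological argument selects these directions in the initial datum (Section 5). This step follows a scheme familiar from blow-up constructions, as in Merle and Zaag [10].

### 1.2. The critical layer equation

For $\Gamma>0$ and $0<|c|<1$, set $m(v)=v^2(1-v^2)$ and

$$
H(c)={\rm p.v.}\!\int_{-1}^1\frac{m(v)}{v-c}\,dv=\frac43c-2c^3+m(c)\ln\frac{1-c}{1+c},
$$

$$
\Lambda=\frac{4\pi}{3\Gamma m(c)},\qquad Z(c)=\Lambda+\frac{i\pi H(c)}{m(c)} .
$$

The constant $b_c$ in (1.2) is the zero of $H$ in $(0,1)$. For $A\in\mathbb C$, let $F_A(y)=\operatorname{Re}(Ae^{iy})$. The limit equation is posed on $\Omega=(\mathbb R/2\pi\mathbb Z)\times\mathbb R$:

$$
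\partial_\tau f+w\partial_yf+F_A(1+\partial_wf)=0,\qquad Z(c)A(\tau)+{\rm p.v.}\!\iint fe^{-iy}\,dy\,dw=0. \tag{1.4}
$$

It is related to the single-wave models reviewed in [2].

**Theorem 3.** *For every $\Gamma\in(0,1]$, there exist $a,\vartheta>0$, $0<|c|<1$ and a continuous function $G(Y,W)$ on $\Omega$ such that*

$$
A_*(\tau)=a|\tau|^{-2+i\vartheta},\qquad f_*(\tau,y,w)=-\frac a{|\tau|}\,G\big(y+\vartheta\ln|\tau|,\,|\tau|w\big) \tag{1.5}
$$

*solve (1.4) for $\tau<0$. Moreover $G=G_1+G_2$, where*

$$
G_1=\frac{W\sin Y}{1+W^2},\qquad G_2,\ \nabla G_2\in L^1\cap L^{\mathfrak p}\quad\text{for some }\mathfrak p\in(1,2).
$$

*For large $|W|$, the function $G_2$ is $C^1$ and*

$$
|G_2|+|\partial_YG_2|+|W\partial_WG_2|\lesssim W^{-2}. \tag{1.6}
$$

### 1.3. Notation

Implicit constants may depend on $\gamma$, $\iota$ and the profile. Further dependence is shown by a subscript, and $\sim$ denotes a two-sided bound. We fix a smooth even cutoff $\chi$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. The principal value in (1.4) is the limit, as a distribution in $\tau$, of the integrals with weight $\chi(w/M)$ as $M\to\infty$. Brackets $\langle\cdot,\cdot\rangle$ denote real $L^2$ pairings.

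## 2. Helical solutions

Assume $\gamma\iota<0$. Fix $k\in2\pi\mathbb N$ so large that $\Gamma=|\gamma\iota|/k$ satisfies

$$
\Gamma\le1,\qquad\Gamma\int_0^\infty\Big|\int_{-1}^1m(v)e^{-ivs}dv\Big|\,ds\le\frac23. \tag{2.1}
$$

The inner integral is $O(s^{-2})$, so this is possible. For very dilute suspensions one can take $k=2\pi$.

Write $p=(r\cos\varphi,r\sin\varphi,v)$ with $r=r(v)=\sqrt{1-v^2}$, and put $y=kx_3-\varphi$. We seek solutions $\psi=\psi(t,y,v)$, regarded as functions on a sphere with area element $dy\,dv$. The Stokes equation gives $u_3=0$ and

$$
\partial_3(u_1+iu_2)=b(t)e^{ikx_3},\qquad b=-\iota\iint vr\,e^{-iy}\psi\,dy\,dv,\qquad|u|\equiv\frac{|b|}k. \tag{2.2}
$$

Let $q(v)=\frac{1-\gamma}2+\gamma v^2$, which is positive for $0<|v|<1$. The characteristics of (1.1) become

$$
\dot y=kv-\frac{(1+\gamma)v}{2r}\operatorname{Im}(be^{iy}),\qquad\dot v=-qrF_b .
$$

This is a smooth vector field on the sphere, with divergence $-3\gamma vrF_b$. Hence

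$$
\partial_t\psi+\partial_y(\dot y\,\psi)+\partial_v(\dot v\,\psi)=\frac{3\gamma}{4\pi}vrF_b+\nu\Delta_p\psi+\kappa k^2\partial_y^2\psi. \tag{2.3}
$$

The system (2.2)–(2.3) is globally well posed in $L^{\mathfrak p}(\mathbb S^2)$, and it preserves smoothness and positivity of $\Psi$. Indeed, for prescribed $b$, the moment in (2.2) is the integral of $\Psi^{\rm in}$ against a smooth solution of the adjoint equation. It therefore depends on $b$ contractively for short times. The bound $|b|\le|\iota|\,\|\Psi^{\rm in}\|_{L^1}$ allows continuation.

Let $c$ be given by Theorem 3. For $h>0$, replace $y-kct$ by $y$ and set

$$
\tau=kh(t-T),\quad v=c+hw,\quad\psi=\frac{3\gamma c}{4\pi q(c)}\,hf,\quad b=-\frac{kh^2e^{-ikct}}{q(c)r(c)}\,A. \tag{2.4}
$$

The sphere becomes $\Omega_h=\{|c+hw|<1\}\subset\Omega$, and the system becomes

$$
L_Af=-\omega F_A,\qquad\Lambda A+\rho[f]=0,\qquad\rho[f]=\iint\omega fe^{-iy}\,dy\,dw. \tag{2.5}
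$$

Here

$$
L_Af=\partial_\tau f+w\partial_yf+\operatorname{div}(V_Af)-\mathcal Df,\qquad V_A=\big(h\eta\operatorname{Im}(Ae^{iy}),\ \sigma F_A\big),
$$

$$
\omega=\frac{vr}{c\,r(c)},\qquad\sigma=\frac{qr}{q(c)r(c)},\qquad\eta=\frac{(1+\gamma)v}{2r\,q(c)r(c)},
$$

$$
\mathcal D=\frac\nu{kh^3}\big(\partial_wr^2\partial_w+h^2r^{-2}\partial_y^2\big)+\frac{\kappa k}h\partial_y^2 .
$$

We measure the diffusion by

$$
\mu=\frac{\nu}{kh^3}+\frac{\kappa k}h .
$$

Three facts prevent difficulties at the poles. First, $|\operatorname{div}V_A|\lesssim h|A|$. Second, $\eta\omega$ and $\sigma\omega/r^2$ are polynomials in $v$. Third,

$$
\Delta_p\big(re^{iy}\phi(v)\big)=re^{iy}(r^2\phi''-4v\phi'-2\phi). \tag{2.6}
$$

## 3. The self-similar profile

Fix $\alpha\in(0,1)$, to be chosen close to $1$. For $a\ge0$, put $\vartheta=\alpha a$. The ansatz (1.5) solves the first equation in (1.4) if

$$
\mathsf V\cdot\nabla G+G=\cos Y,\qquad\mathsf V=(W-\vartheta,\ a\cos Y-W). \tag{3.1}
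$$

The field $\mathsf V$ describes a damped pendulum with constant torque. Let $\Phi_s$ be its flow and $C_a$ its Lipschitz constant. The bounded solution of (3.1) is

$$
G=\int_0^\infty e^{-s}\cos(Y\circ\Phi_{-s})\,ds. \tag{3.2}
$$

It is continuous in $(a,Y,W)$ and satisfies $|G|\le1$. The second equation in (1.4) reduces to

$$
R(a):={\rm p.v.}\!\iint Ge^{-iY}\,dY\,dW=Z(c). \tag{3.3}
$$

### 3.1. Decay and regularity

**Lemma 3.1.** *The function $G_2=G-G_1$ is $C^1$ and satisfies (1.6) for $|W|\ge2a+1$, locally uniformly in $a\ge0$. The function $R$ is continuous, and $R(0)=\pi^2$.*

*Proof.* Insert $G^{(N)}=\sum_{j=1}^Nc_j(Y)W^{-j}$ in (3.1), with $c_1=\sin Y$ and

$$
c_{j+1}'=\vartheta c_j'-(j+1)c_j+(j-1)a\cos Y\,c_{j-1}.
$$

Choose the mean of $c_j$ so that the right side has mean zero. The residual and its gradient are then $O(|W|^{-N})$.

For $|W|\ge2a+1$ we have $|W\circ\Phi_{-s}|\ge e^s|W|/2$, while $|D\Phi_{-s}|\le e^{C_as}$. Represent $G-G^{(N)}$ as in (3.2), with the residual as source, and take $N>C_a+3$. The difference and its gradient are $O(|W|^{-N})$, which proves (1.6).

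Since $G_1$ is odd in $W$, we have $R=\iint G_2e^{-iY}$. This is continuous in $a$ by dominated convergence. For $a=0$,

$$
G=\operatorname{Re}\Big(e^{iY}\int_0^\infty\frac{e^{-iWs}}{(1+s)^2}\,ds\Big),
$$

and Fourier inversion at the jump $s=0$ gives $R(0)=\pi^2$. ∎

For $a>0$ the flow has a saddle, so pointwise bounds on $D\Phi_s$ are too weak to differentiate (3.2). On average, however, the stretching is only polynomial.

**Lemma 3.2.** *If $a>0$, then $\nabla G\in L^{\mathfrak p}_{\rm loc}$ for some $\mathfrak p\in(1,2)$.*

*Proof.* Let $M=2a+2$. The set $Q=\{|W|\le2M\}$ is forward invariant. We claim that

$$
\int_Q|D\Phi_s|\lesssim(1+s)^2\qquad(s\ge0). \tag{3.4}
$$

Along a nonconstant orbit $z_s=\Phi_s(z)$, write a solution of the variational equation as $\lambda_1\mathsf V+\lambda_2\mathsf V^\perp/|\mathsf V|^2$. Since $\operatorname{div}\mathsf V=-1$, we have $\lambda_2'=-\lambda_2$. Projecting on $\mathsf V$ gives $|\lambda_1'|\lesssim|\lambda_2|/|\mathsf V|^2$. Therefore

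$$
|D\Phi_s(z)|\lesssim\frac1{|\mathsf V(z)|}+\frac{e^{-s}}{|\mathsf V(z_s)|}+\int_0^s\frac{e^{-s'}}{|\mathsf V(z_{s'})|^2}\,ds' .
$$

The two zeros of $\mathsf V$, given by $W=\vartheta$ and $\cos Y=\alpha$, are nondegenerate. Thus the set $\{|\mathsf V|\le e^{-C_as}\}$ has area $O(e^{-2C_as})$, and it contributes $O(1)$ to (3.4). Outside this set, $|\mathsf V(z_{s'})|\ge e^{-2C_as}$ for $s'\le s$. Change variables, using $\det D\Phi_{s'}=e^{-s'}$. The claim follows from

$$
\int_Q|\mathsf V|^{-1}<\infty,\qquad\int_{Q\cap\{|\mathsf V|\ge e^{-2C_as}\}}|\mathsf V|^{-2}\lesssim1+s .
$$

By Lemma 3.1, the function $S_0=(\mathsf V\cdot\nabla+1)(\chi(W/M)G)$ is $C^1$ and supported in $Q$. Moreover

$$
\chi(W/M)G=\int_0^\infty e^{-s}S_0\circ\Phi_{-s}\,ds .
$$

For $2\times2$ matrices, $|D^{-1}|\,|\det D|=|D|$. So (3.4) bounds the $L^1$ norm of $\nabla(S_0\circ\Phi_{-s})$ by $C(1+s)^2$. Its $L^\infty$ norm is at most $Ce^{C_as}$. By interpolation, the integral of the gradients converges in $L^{\mathfrak p}$ when $C_a(1-1/\mathfrak p)<1$. ∎

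### 3.2. The response of trapped particles

Dilute suspensions correspond to large values of $Z(c)$. The next lemma is the reason why no lower bound on the concentration is needed.

**Lemma 3.3.** *Let $0<\theta<\pi/4$. If $\alpha$ is close enough to $1$, then*

$$
\lim_{a\to\infty}|R(a)|=\infty,\qquad\limsup_{a\to\infty}|\arg R(a)|\le\theta .
$$

*Proof.* Constants in this proof do not depend on $a$. Put $\beta=a^{-1/2}$ and $P=\beta(W-\vartheta)$. After rescaling time, the flow and the profile are

$$
\dot Y=P,\qquad\dot P=\cos Y-\alpha-\beta P,\qquad G=\int_{-\infty}^0\beta e^{\beta s}\cos Y(s)\,ds. \tag{3.5}
$$

Lift $Y$ to $\mathbb R$ and let $Y_0=\arccos\alpha$. The potential $\mathcal U(Y)=\alpha Y-\sin Y$ has a local minimum at $Y_0$ and a local maximum at $-Y_0$. Set

$$
\mathcal E=\tfrac12P^2+\mathcal U(Y)-\mathcal U(Y_0),\qquad\mathcal E_0=\mathcal U(-Y_0)-\mathcal U(Y_0).
$$

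Then $\dot{\mathcal E}=-\beta P^2$. The well $\mathcal O=\{\mathcal E<\mathcal E_0,\ Y>-Y_0\}$ shrinks to the origin as $\alpha\to1$. Fix $\alpha$ so that $\overline{\mathcal O}\subset\{|Y|<\theta,\ |P|<1\}$. All limits below are taken as $\beta\to0$.

*Step 1: passing particles.* While $P>0$, the quantity $\frac12P^2-\sin Y$ increases backward in time. Hence a backward orbit that reaches a large value $P\ge P_1$ stays in $P\ge P_1/2$. Use

$$
\cos Y=\frac d{ds}\Big(\frac{\sin Y}P\Big)+\frac{\dot P\sin Y}{P^2}
$$

in (3.5) and integrate by parts. This gives $|G|\lesssim1/P_1$ on $\{P\ge P_1\}$, uniformly for $\beta\le1$.

By continuous dependence on $\beta$, it follows that $G\to0$ uniformly on compact sets of points whose backward orbits for $\beta=0$ satisfy $P\to+\infty$. Almost every point of $\Omega\setminus\mathcal O$ has this property. So does every point of

$$
\Sigma=\{Y=-\pi/3,\ P>0,\ \mathcal E\ge\mathcal E_0\}.
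$$

Thus $G\to0$ almost everywhere outside $\mathcal O$, and uniformly on $\Sigma$.

*Step 2: trapped particles.* Follow the orbit of $z\in\mathcal O$ backward. Let $s_*\in(0,\infty]$ be the time it takes to leave $\{|Y|<\pi/3\}$.

For small $\beta$ it cannot leave to the right. Indeed, each swing to the right starts at $z$ or at a turning point with $|Y|\le Y_0$, and hence with $\mathcal E\le\mathcal E_0$. During one swing the energy increases by $\beta\int|P|\,dY=O(\beta)$, which is not enough to reach $Y=\pi/3$.

If the orbit leaves to the left, it does so through $\Sigma$. Inside the well we have $P^2\le2\mathcal E$, so $e^{-2\beta s_*}\le\mathcal E(z)/\mathcal E_0$. Until the exit, $\cos Y\ge\frac12$. By (3.5) and Step 1,

$$
G(z)\ge\frac12\Big(1-\sqrt{\mathcal E(z)/\mathcal E_0}\Big)-o(1)\qquad\text{on }\mathcal O. \tag{3.6}
$$

*Step 3: the integral.* Let $\chi_M(P)=\chi(P/M)-\chi(P)$ and $\phi=\chi_M/(iP+\beta)$. Testing (3.1) against $e^{-iY}\phi$ gives

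$$
\iint Ge^{-iY}\big[(iP+2\beta)\phi+(\beta P+\alpha-\cos Y)\phi'\big]\,dY\,dP=\pi\beta\int\phi\,dP=O(\beta^2).
$$

The bracket vanishes for $|P|\le1$. Elsewhere it equals $\chi_M+O(P^{-2})+O(M^{-1}\mathbf 1_{M\le|P|\le2M})$. Let $M\to\infty$ with $\beta$ fixed. By Lemma 3.1, the last error contributes nothing, and centering the cutoff at $W=\vartheta$ does not change the principal value. We obtain

$$
\beta R=\iint\chi(P)Ge^{-iY}\,dY\,dP+O\Big(\iint_{|P|\ge1}\frac{|G|}{P^2}\Big)+O(\beta^2).
$$

Step 1, dominated convergence and (3.6) now give

$$
\beta R=\iint_{\mathcal O}\max(G,0)\,e^{-iY}\,dY\,dP+o(1).
$$

The last integral has argument in $[-\theta,\theta]$. By (3.6), its real part stays bounded away from zero. ∎

*Proof of Theorem 3.* The function $H$ is odd, with $H(b_c)=0$ and $H(1)=-\frac23$. Therefore

$$
\mathscr C=\{Z(c):b_c\le|c|<1\}
$$

is a connected curve. Its two ends go to infinity in the directions $\pm\theta_0$, where $\theta_0=\arctan(\Gamma/2)$. It lies in the half-plane $\operatorname{Re}Z\ge\frac{16\pi}{3}>\pi^2$.

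Apply Lemma 3.3 with $\theta=\theta_0/2$. For large $a_1$, the ray $\{sR(a_1):s\ge1\}$ misses $\mathscr C$ and points strictly between its two ends. Join this ray to the half-line $(-\infty,\pi^2]$ by the path $R([0,a_1])$. In the radial compactification of $\mathbb C$, the ends of the resulting path interlace those of $\mathscr C$. The two paths must therefore meet.

The intersection is a point $R(a)$ with $a>0$, which solves (3.3). Lemmas 3.1 and 3.2 give the stated regularity. ∎

## 4. Linear analysis near the profile

The profile is now fixed. We work in the reflexive space

$$
X=L^{\mathfrak p}(\Omega)+L^2(\Omega),\qquad X^*=L^{\mathfrak p'}(\Omega)\cap L^2(\Omega).
$$

Functions on $\Omega_h$ are extended by zero. Let $0<\ell<1$ and $I=[-1,-\ell]$.

We consider the operators $L_A$ with $h>0$, $h+\mu\le1$, $A$ continuous and $\|A-A_*\|_{L^2(I)}\le1$. We also allow the *limit case*

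$$
h=\mu=0,\qquad\sigma=\omega=1,\qquad A=A_*,
$$

which we mark with a subscript $*$. In that case $\rho$ denotes the principal value in (1.4). A sequence of such operators is called *convergent* if

$$
h_n+\mu_n+\|A_n-A_*\|_{L^2(I)}\to0 .
$$

The constant sequence equal to the limit case is allowed.

Let $U(\tau,\tau')$ be the propagator of $L_A$. Its norm on $L^2$ and on $X$ is at most $\exp(Ch\|A\|_{L^1})$. Along a convergent sequence,

$$
U_n(\tau,\tau')\to U_*(\tau,\tau')\quad\text{strongly on }L^2\text{ and on }X. \tag{4.1}
$$

Indeed, if $\phi\in C_c^\infty(\Omega)$, then $U_*\phi$ is smooth and has bounded support. It solves the $n$-th equation up to an error tending to zero in $L^1(I;L^2)$. Density gives (4.1).

### 4.1. An approximate solution on the sphere

For a function $\mathsf G(Y,W)$, let $[\mathsf G]$ denote the function of $(\tau,y,w)$ obtained from it as in (1.5). Thus $f_*=[G]$. Fix $\omega_0\in C_c^\infty(-1,1)$ equal to $1$ near $c$. Put $\varepsilon=(h+\mu)^{1/2}$, let $G_2^\varepsilon$ be a mollification of $G_2$ at scale $\varepsilon$, and define

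$$
f^{\rm app}=\omega[G_1]+\omega_0(v)[G_2^\varepsilon].
$$

This function is smooth on the sphere. In the limit case we set $f^{\rm app}=f_*$.

**Lemma 4.1.** *For $h>0$, uniformly on $I$,*

$$
\|f^{\rm app}-f_*\|_X+\|L_{A_*}f^{\rm app}+\omega F_{A_*}\|_X+|\Lambda A_*+\rho[f^{\rm app}]|\lesssim_\ell\varepsilon .
$$

*For fixed $z\in\mathbb C$, the function $\operatorname{div}(V_zf^{\rm app})$ is bounded in $X$ uniformly on $I$. At each time it converges in $X$ to $F_z\partial_wf_*$ as $\varepsilon\to0$.*

*Proof.* Each of $\omega,\omega_0,\sigma$ differs from $1$ by $O(\min(1,h|w|))$. Also

$$
\Big\|\frac{\min(1,h|w|)}{1+|w|}\Big\|_{L^2}\lesssim h^{1/2},\qquad\|G_2^\varepsilon-G_2\|_{L^1\cap L^{\mathfrak p}}\lesssim\varepsilon .
$$

This proves the first bound. The last assertion follows in the same way, since $\nabla G_2^\varepsilon\to\nabla G_2$ in $L^{\mathfrak p}$.

Write $(\mathsf V\cdot\nabla+1)G_1=\cos Y-S$, where $|S|+|\nabla S|\lesssim(1+|W|)^{-1}$. As $\mathsf V$ is Lipschitz and $\nabla G_2\in L^{\mathfrak p}$, commuting with the mollifier gives

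$$
\|(\mathsf V\cdot\nabla+1)G_2^\varepsilon-S\|_X\lesssim\varepsilon .
$$

Up to this error, the residual of $f^{\rm app}$ consists of four kinds of terms:

- The term $|\tau|^{-1}(\omega_0-\omega)[S]$, of size $O(h^{1/2})$.
- The terms with $(\sigma-1)\partial_w$, of size $O(h)$ by Theorem 3.
- The terms containing $h\eta$ or a $w$-derivative of $\sigma\omega$ or $\sigma\omega_0$, also of size $O(h)$.
- The diffusion, of size $O(\mu/\varepsilon)$ by (2.6) and $\|\nabla^2G_2^\varepsilon\|_{L^{\mathfrak p}}\lesssim\varepsilon^{-1}$.

All are $O(\varepsilon)$. Finally,

$$
-\frac{\rho[f^{\rm app}]}{A_*}=-\frac{i\pi}{m(c)}\int_{-1}^1\frac{m(v)(v-c)}{(v-c)^2+h^2/\tau^2}\,dv+\iint\omega\omega_0G_2^\varepsilon e^{-iY}\,dY\,dW .
$$

This equals $-i\pi H(c)/m(c)+R(a)+O(\varepsilon)$, which is $\Lambda+O(\varepsilon)$ by (3.3). ∎

### 4.2. The response of the background

The source $\omega F_B$ is not bounded in $X$ as $h\to0$, so it must first be integrated in time. For $B\in L^2(I;\mathbb C)$, set

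$$
\Theta(\tau,w)=\int_{-1}^\tau B(\tau')e^{-iw(\tau-\tau')}d\tau',\qquad\mathcal J^0B=\omega\operatorname{Re}(e^{iy}\Theta).
$$

Then $(\partial_\tau+w\partial_y)\mathcal J^0B=\omega F_B$. By Plancherel's theorem,

$$
\|\partial_w^j\Theta(\tau)\|_{L^2}\le\sqrt{2\pi}\,\|B\|_{L^2(-1,\tau)}\qquad(j\ge0). \tag{4.2}
$$

The solution of $L_Ag=\omega F_B$ with $g(-1)=0$ is $\mathcal JB=\mathcal J^0B+\mathcal J^1B$, where

$$
\mathcal J^1B=-\int_{-1}^\tau U(\tau,\tau')\mathcal QB(\tau')\,d\tau',\qquad\mathcal QB=\operatorname{div}(V_A\mathcal J^0B)-\mathcal D\mathcal J^0B .
$$

Put $j_B=\sigma\omega\operatorname{Re}(e^{iy}\partial_w\Theta)$. By (2.6) and (4.2),

$$
\|j_B\|_{L^2}\lesssim\|B\|_{L^2(-1,\tau)},\qquad\|\mathcal QB-F_Aj_B\|_{L^2}\lesssim(h|A|+\mu)\|B\|_{L^2(-1,\tau)}. \tag{4.3}
$$

Similarly, let $\widetilde{\mathcal J}\zeta=\widetilde{\mathcal J}^0\zeta+\widetilde{\mathcal J}^1\zeta$ solve the adjoint problem

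$$
-(\partial_\tau+w\partial_y+V_A\cdot\nabla+\mathcal D)\widetilde{\mathcal J}\zeta=\omega F_\zeta,\qquad\widetilde{\mathcal J}\zeta(-\ell)=0 .
$$

Here $\widetilde{\mathcal J}^0\zeta$ is the explicit solution with $V_A$ and $\mathcal D$ omitted. The same $L^2$ bounds hold, and the maximum principle gives an $L^\infty$ bound. Hence, at each time,

$$
\|\widetilde{\mathcal J}^0\zeta\|_{L^2\cap L^\infty}\lesssim\|\zeta\|_{L^2},\qquad\|\widetilde{\mathcal J}\zeta\|_{L^2\cap L^\infty}\lesssim_\ell\|\zeta\|_{L^2}. \tag{4.4}
$$

**Lemma 4.2.** *Along a convergent sequence, suppose that $B_n\rightharpoonup B$ and $\zeta_n\rightharpoonup\zeta$ in $L^2(I)$. Then at each time*

$$
\mathcal J_n^1B_n\to\mathcal J_*^1B\ \text{ in }L^2,\qquad\widetilde{\mathcal J}_n^1\zeta_n\to\widetilde{\mathcal J}_*^1\zeta\ \text{ in }X^* .
$$

*Proof.* By (4.3), we may replace $\mathcal Q_nB_n$ by $F_{A_*}j_{B_n}$. The functions $j_{B_n}$ are uniformly bounded and converge pointwise. By (4.1), the contribution of $\chi(w/M)F_{A_*}j_{B_n}$ converges strongly for each $M$.

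The remaining part is nonresonant. Define

$$
\phi_M=\frac{1-\chi(w/M)}w\operatorname{Im}(A_*e^{iy})\,j_{B_n}.
$$

When $h_n>0$, this function is smooth on the sphere, because it contains a factor $r^2$ and only the harmonics $0,\pm2$ in $y$. We have

$$
(\partial_\tau+w\partial_y)j_B=\sigma\omega\operatorname{Im}(e^{iy}\Theta).
$$

With (4.2), this gives

$$
\sup_I\|\phi_M\|_{L^2}+\big\|L_{A_n}\phi_M-(1-\chi(w/M))F_{A_*}j_{B_n}\big\|_{L^1(I;L^2)}\lesssim_\ell M^{-1}.
$$

Since $\phi_M(-1)=0$, the remaining contribution is $O(M^{-1})$, uniformly in $n$ and also in the limit case. The first convergence follows.

After reversing $\tau$ and $y$, the adjoint equation has the same form, up to signs and a zeroth-order term of size $O(h|A|)$. The same argument gives convergence in $L^2$. Interpolation with (4.4) gives convergence in $L^{\mathfrak p'}$. ∎

### 4.3. The linearized system

We study the following system for $g\in C(I;X)$ and $B\in L^2(I)$:

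$$
L_Ag=-\omega F_B-\operatorname{div}(V_Bf^{\rm app})+\mathsf e_1,\qquad\Lambda B+\rho[g]=\mathsf e_2,\qquad g(-1)=g^{\rm in}. \tag{4.5}
$$

In the limit case, $\Lambda$ is replaced by $Z(c)$, so that (4.5) is the linearization of (1.4). Write $\|\mathsf e\|=\|\mathsf e_1\|_{L^1(I;X)}+\|\mathsf e_2\|_{L^2(I)}$.

For $h>0$, the moment $\rho[\mathcal J^0B]=\mathcal K_hB$ is the causal convolution of $B$ with $h^{-1}K(\cdot/h)$, where

$$
K(s)=\frac\pi{m(c)}\int_{-1}^1m(v)e^{-i(v-c)s}\,dv .
$$

By (2.1), $\|\mathcal K_h\|_{L^2\to L^2}\le\Lambda/2$. As $h\to0$, the operators $\mathcal K_h$ converge strongly, together with their adjoints, to multiplication by

$$
\mathcal K_0=\int_0^\infty K(s)\,ds=\pi^2-\frac{i\pi H(c)}{m(c)} .
$$

In the limit case, Fourier inversion gives $\rho[\mathcal J^0B]=\pi^2B$, and $Z(c)-\pi^2=\Lambda-\mathcal K_0$. So for all $h\ge0$, the substitution $g'=g+\mathcal J^0B$ turns (4.5) into

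$$
L_Ag'=\mathcal QB-\operatorname{div}(V_Bf^{\rm app})+\mathsf e_1,\qquad(\Lambda-\mathcal K_h)B+\rho[g']=\mathsf e_2. \tag{4.6}
$$

The source now belongs to $L^1(I;X)$. Duality gives

$$
\langle\zeta,\rho[g']\rangle=\langle\widetilde{\mathcal J}\zeta(-1),g^{\rm in}\rangle+\int_I\langle\widetilde{\mathcal J}\zeta,L_Ag'\rangle\,d\tau. \tag{4.7}
$$

In the limit case, apply this first to $\chi(w/M)g'$. The commutator is $O(M^{-1})$ in $L^1(I;X)$, so the principal value exists in $L^2(I)$ and satisfies (4.7).

Let $\mathsf n(\tau)=\|B\|_{L^2(-1,\tau)}$. From (4.3), (4.4), (4.6) and (4.7),

$$
\mathsf n(\tau)\lesssim_\ell\|g^{\rm in}\|_X+\|\mathsf e\|+\int_{-1}^\tau\big((1+|A|)\,\mathsf n+|B|\big)\,d\tau' .
$$

Over an interval of length $l$ ending at $\tau$, the integral is at most $C_\ell\,l^{1/2}\mathsf n(\tau)$. Iterating on short intervals gives existence, uniqueness and the bound

$$
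\|B\|_{L^2(I)}+\sup_I\|g\|_X\lesssim_\ell\|g^{\rm in}\|_X+\|\mathsf e\|. \tag{4.8}
$$

The same bound holds on every initial subinterval of $I$.

Let $\mathcal S_\ell:g^{\rm in}\mapsto g(-\ell)$ be the solution operator in the limit case with $\mathsf e=0$. The essential point in the next statement is that its constant does not depend on $\ell$.

**Proposition 4.3.** *There is $C_0$, independent of $\ell$, with the following property. Along a convergent sequence, let $(g_n,B_n)$ solve (4.5), with*

$$
\limsup_n\|g_n^{\rm in}\|_X\le1,\qquad g_n^{\rm in}\rightharpoonup g^{\rm in}\ \text{in }X,\qquad\|\mathsf e_n\|\to0 .
$$

*Then $\limsup_n\|g_n(-\ell)-\mathcal S_\ell g^{\rm in}\|_X\le C_0$.*

*Proof.* By (4.8), we may pass to a subsequence and assume $B_n\rightharpoonup B$. Let $\zeta_n\rightharpoonup\zeta$ in $L^2(I)$.

The function $\widetilde{\mathcal J}_n^0\zeta_n$ contains only the harmonics $\pm1$ in $y$, whereas $\operatorname{div}(V_{A_n}\mathcal J_n^0B_n)$ contains only $0,\pm2$. They are therefore orthogonal. Hence (4.6) and (4.7) give

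$$
\langle\zeta_n,(\Lambda-\mathcal K_{h_n})B_n\rangle+\langle\widetilde{\mathcal J}_n^0\zeta_n(-1),g_n^{\rm in}\rangle+\mathcal N_n=o(1), \tag{4.9}
$$

where

$$
\mathcal N_n=\langle\widetilde{\mathcal J}_n^1\zeta_n(-1),g_n^{\rm in}\rangle+\int_I\langle\widetilde{\mathcal J}_n^1\zeta_n,\mathcal Q_nB_n\rangle\,d\tau-\int_I\langle\widetilde{\mathcal J}_n\zeta_n,\operatorname{div}(V_{B_n}f_n^{\rm app})\rangle\,d\tau .
$$

Each term of $\mathcal N_n$ converges to the corresponding expression in the limit case. For the first two, Lemma 4.2 gives strong convergence of one factor, and the other converges weakly. In the third, the coefficients of $\operatorname{Re}B_n$ and $\operatorname{Im}B_n$ are

$$
\langle\widetilde{\mathcal J}_n\zeta_n,\operatorname{div}(V_zf_n^{\rm app})\rangle,\qquad z=1,i .
$$

They are bounded. They converge at each time, by weak convergence of $\widetilde{\mathcal J}_n\zeta_n$ in $X^*$ and Lemma 4.1. So they converge strongly in $L^2(I)$.

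Take first $\zeta_n=\zeta$. Passing to the limit in (4.9) shows that $B$ is the field of the limit problem with datum $g^{\rm in}$.

Take next $\zeta_n=B_n-B$, which tends weakly to zero. Then $\mathcal N_n\to0$, and the first bound in (4.4) gives

$$
\tfrac\Lambda2\|B_n-B\|_{L^2}^2\le C\|B_n-B\|_{L^2}+o(1).
$$

Thus $\limsup_n\|B_n-B\|_{L^2}\lesssim1$, independently of $\ell$.

At time $-\ell$, Duhamel's formula reads

$$
g_n=U_ng_n^{\rm in}-\mathcal J_n^0(B_n-B)-\Big[\mathcal J_n^0B+\mathcal J_n^1B_n+\int_IU_n\operatorname{div}(V_{B_n}f_n^{\rm app})\,d\tau'\Big]+o(1).
$$

The bracket converges strongly to $U_*g^{\rm in}-\mathcal S_\ell g^{\rm in}$. For its first two terms, use dominated convergence and Lemma 4.2. In the integral, the kernels multiplying $\operatorname{Re}B_n$ and $\operatorname{Im}B_n$ converge in $L^2(I;X)$, by (4.1) and Lemma 4.1. Such kernels define compact operators from $L^2(I)$ to $X$, so the integral converges strongly too.

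Finally, $U_ng_n^{\rm in}$, $U_*g^{\rm in}$ and $\mathcal J_n^0(B_n-B)$ are asymptotically bounded in $X$ by constants independent of $\ell$. ∎

## 5. Nonlinear instability

Let $\mathsf f=f_*(-1)$ and define the rescaling

$$
\mathcal R_\ell g(y,w)=\ell\,g(y-\vartheta\ln\ell,\ w/\ell).
$$

Then

$$
\mathcal R_\ell f_*(-\ell)=\mathsf f,\qquad\|\mathcal R_\ell\|_{X\to X}\le\ell^{3/2}.
$$

The transformation $(f,A)\mapsto(\mathcal R_\ell f(\ell\tau),\ \ell^{2-i\vartheta}A(\ell\tau))$ preserves (1.4) and fixes $(f_*,A_*)$. It maps (2.5) with parameter $h$ to the same system with parameter $h/\ell$.

### 5.1. Evolution over one scale

Put $\mathcal M_\ell=\mathcal R_\ell\mathcal S_\ell$. By uniqueness, $\mathcal M_{\ell\ell'}=\mathcal M_\ell\mathcal M_{\ell'}$.

**Lemma 5.1.** *The spectrum of $\mathcal M=\mathcal M_{1/2}$ in $\{|z|\ge\frac12\}$ consists of finitely many eigenvalues of finite algebraic multiplicity.*

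*Proof.* We use Nussbaum's formula [11]. If $\mathsf r_j$ is the infimum of the radii for which the image of the unit ball under $\mathcal M^j$ has a finite cover by balls, then the spectrum outside the disc of radius $\lim\mathsf r_j^{1/j}$ consists of isolated eigenvalues of finite algebraic multiplicity.

Every sequence in the unit ball of $X$ has a weakly convergent subsequence. Apply Proposition 4.3 in the limit case. It shows that the image of the unit ball under $\mathcal M_\ell$ contains no infinite $3C_0\ell^{3/2}$-separated set. Hence $\mathsf r_j\lesssim2^{-3j/2}$, and the disc has radius at most $2^{-3/2}$. ∎

For $\xi\in X$, let $(f,A)$ solve (2.5) with $f(-1)=(\mathsf f+\xi)|_{\Omega_h}$, and set

$$
\mathcal T(\xi)=\mathcal R_\ell f(-\ell)-\mathsf f .
$$

By the well-posedness noted in Section 2, the map $\mathcal T:X\to X$ is continuous.

**Lemma 5.2.** *Let $d>0$ be small enough, depending on $\ell$. If $\|\xi\|_X\le d$ and $h+\mu\le d^4$, then*

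$$
\|A-A_*\|_{L^2(I)}+\sup_I\|f-f_*\|_X\lesssim_\ell d, \tag{5.1}
$$

$$
\|\mathcal T(\xi)-\mathcal M_\ell\xi\|_X\le(2C_0+1)\,\ell^{3/2}d. \tag{5.2}
$$

*Proof.* The differences $g=f-f^{\rm app}$ and $B=A-A_*$ solve (4.5). By Lemma 4.1,

$$
\|\mathsf e\|+\|g^{\rm in}-\xi\mathbf 1_{\Omega_h}\|_X\lesssim_\ell d^2 .
$$

As long as $\|B\|_{L^2(-1,\tau)}\le1$, estimate (4.8) bounds this norm by $C_\ell d$. A continuity argument proves (5.1).

Suppose that (5.2) fails along a sequence with $d_n\to0$. By (5.1), the operators $L_{A_n}$ form a convergent sequence. After extraction, $\xi_n/d_n$ and $g_n^{\rm in}/d_n$ have the same weak limit. Apply Proposition 4.3 twice: to $g_n/d_n$, and to the limit problem with data $\xi_n/d_n$. We get

$$
\limsup_n\ d_n^{-1}\|f_n(-\ell)-f_*(-\ell)-\mathcal S_\ell\xi_n\|_X\le2C_0 .
$$

Applying $\mathcal R_\ell$ gives a contradiction. ∎

### 5.2. Choice of the initial datum

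By Lemma 5.1, there is a real spectral decomposition $X=X^s\oplus X^c\oplus X^u$, corresponding to the spectrum of $\mathcal M$ inside, on and outside the unit circle. The space $X^{cu}=X^c\oplus X^u$ has finite dimension. Superscripts denote components.

Choose $\lambda\in(0,\frac14]$ and an equivalent norm $\|\cdot\|$, equal to the maximum of the norms of the three components, such that

$$
\|\mathcal M|_{X^s}\|\le2^{-2\lambda},\qquad\|(\mathcal M|_{X^u})^{-1}\|\le2^{-2\lambda},\qquad\|(\mathcal M|_{X^c})^{\pm1}\|\le2^{\lambda/2}.
$$

Let $\ell$ be a large power of $\frac12$, and put $\theta=\ell^\lambda$. For $\mathcal M_\ell$, the three bounds become $\theta^2$, $\theta^2$ and $\theta^{-1/2}$. Since $C_0$ does not depend on $\ell$, we can fix $\ell$ so that $\theta\le\frac19$ and, for all sufficiently small $d'>0$,

$$
\|\xi\|\le d',\quad h+\mu\le d'^4\quad\Longrightarrow\quad\|\mathcal T(\xi)-\mathcal M_\ell\xi\|\le\theta^2d'. \tag{5.3}
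$$

Next fix a small $d>0$ such that (5.3) holds for $d'\le d$. By (5.1), we may also require that $\|\xi\|\le d$ and $h+\mu\le d^4$ imply

$$
\|A-A_*\|_{L^2(I)}\le\tfrac12\|A_*\|_{L^2(I)},\qquad\sup_I\|f-f_*\|_X\le\tfrac12\inf_I\|f_*\|_X. \tag{5.4}
$$

From now on, constants may depend on $\ell$ and $d$.

The space $\mathcal C$ of functions in $C_c^\infty(\Omega)$ with zero integral is dense in $X$. Since $X^{cu}$ has finite dimension, there are a linear map $\mathsf i:X^{cu}\to\mathcal C$ and a function $f^0\in\mathcal C$ such that

$$
(\mathsf i\zeta)^{cu}=\zeta,\quad\|(\mathsf i\zeta)^s\|\le\tfrac12\|\zeta\|,\qquad(f^0-\mathsf f)^{cu}=0,\quad\|f^0-\mathsf f\|\le\tfrac d2 .
$$

These choices do not depend on $T$, $\nu$ or $\kappa$.

Let $T$ be large, and assume $k^2(\nu T^3+\kappa T)\le d^4/2$. Put $h_n=\ell^{-n}/(kT)$, and let $\mathcal T_n$ and $\mu_n$ correspond to $h=h_n$. The $n$-th step covers the physical times

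$$
\ell^{n+1}T\le T-t\le\ell^nT .
$$

Let $N$ be the largest even integer with $h_N\le d^4/2$. Then $h_N\sim1$. Since $\mu_n\le\ell^n\mu_0$ and $\mu_0\le d^4/2$,

$$
h_n+\mu_n\le d_n^4,\qquad d_n:=d\max(\theta^n,\theta^{N-n}),\qquad0\le n\le N .
$$

The two parts of $d_n$ reflect the two sources of error. Diffusion matters at the start, and the geometry of the sphere matters at the end.

**Proposition 5.3.** *There is $\zeta\in X^{cu}$ with $\|\zeta\|\le d$ such that the sequence*

$$
\xi_0=f^0+\mathsf i\zeta-\mathsf f,\qquad\xi_{n+1}=\mathcal T_n(\xi_n)
$$

*satisfies $\|\xi_n\|\le d_n$ for $0\le n\le N$.*

*Proof.* Consider the compact convex set of sequences $(\zeta_n)_{0\le n\le N}$ in $X^{cu}$ with $\|\zeta_n\|\le d_n$. Given such a sequence, define

$$
\xi_0=f^0+\mathsf i\zeta_0-\mathsf f,\qquad\xi_{n+1}=\mathcal T_n(\xi_n)^s+\zeta_{n+1},\qquad\epsilon_n=\mathcal T_n(\xi_n)-\mathcal M_\ell\xi_n .
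$$

We have $\|\xi_0\|\le d_0$ and $\theta\le d_{n+1}/d_n\le\theta^{-1}$. If $\|\xi_n\|\le d_n$, then (5.3) gives

$$
\|\epsilon_n\|\le\theta^2d_n,\qquad\|\xi_{n+1}^s\|\le2\theta^2d_n\le d_{n+1}.
$$

By induction, $\|\xi_n\|\le d_n$ for all $n$.

Define a new sequence in $X^{cu}$ by

$$
\hat\zeta_{n+1}=\mathcal M_\ell\hat\zeta_n+\epsilon_n^{cu},\qquad\hat\zeta_N^u=0,\qquad\hat\zeta_{N/2}^c=0 .
$$

Induction from $N$ for the unstable component, and from $N/2$ for the central component, gives

$$
\begin{aligned}
\|\hat\zeta_n^u\|&\le\theta^2(d_{n+1}+\theta^2d_n)\le d_n&&(n<N),\\
\|\hat\zeta_{n+1}^c\|&\le(\theta^{-1/2}+\theta^2)d_n\le\theta^{-1}d_n=d_{n+1}&&(n\ge N/2),\\
\|\hat\zeta_n^c\|&\le\theta^{-1/2}(\theta+\theta^2)d_n\le d_n&&(n<N/2).
\end{aligned}
$$

So $(\zeta_n)\mapsto(\hat\zeta_n)$ maps our set continuously into itself. By Brouwer's theorem it has a fixed point. At that point, all three components of $\xi_{n+1}$ and $\mathcal T_n(\xi_n)$ agree. Take $\zeta=\zeta_0$. ∎

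### 5.3. Proof of the main results

*Proof of Theorem 1.* Take the helical solution with

$$
\psi^{\rm in}(x,p)=\frac{3\gamma c}{4\pi q(c)}\,h_0\,(f^0+\mathsf i\zeta)\Big(kx_3-\varphi,\ \frac{v-c}{h_0}\Big),\qquad h_0=\frac1{kT},
$$

where $\zeta$ comes from Proposition 5.3. The function $f^0+\mathsf i\zeta$ lies in a fixed bounded subset of a finite-dimensional subspace of $\mathcal C$. For large $T$, the perturbation is thus smooth, supported away from the poles, of zero integral, and of size $O(T^{-1})$ in $L^\infty$. In particular $\Psi^{\rm in}>0$. Scaling gives assertion 1.

By Proposition 5.3, the bounds (5.4) hold on each of the first $N$ steps. These steps cover $[0,T-T_0]$ for a fixed $T_0$, because $\ell^NT=1/(kh_N)\sim1$. On the $n$-th step, $h_n\sim(T-t)^{-1}$. Since $\|f\|_{L^2}\ge\|f\|_X$, formulas (2.4) and (5.4) give

$$
\|\psi(t)\|_{L^2}\gtrsim h_n^{3/2},\qquad\int_{\text{step }n}|b|^2\,dt\sim h_n^3,\qquad\int_{\text{step }n}|b|\,dt\lesssim h_n. \tag{5.5}
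$$

This proves the lower bound in assertion 2. Summing over the steps, we also get

$$
\int_0^t|b|^2\lesssim(T-t)^{-3},\qquad\int_0^t|b|\lesssim(T-t)^{-1}. \tag{5.6}
$$

From (2.2) and (2.3),

$$
\frac d{dt}\|\psi\|_{L^2}^2\lesssim|b|^2+|b|\,\|\psi\|_{L^2}^2 .
$$

Gronwall's lemma and (5.6) give the upper bound in $L^2$. The maximum principle gives

$$
\|\psi(t)\|_{L^\infty}\lesssim\|\psi^{\rm in}\|_{L^\infty}+\int_0^t|b|\lesssim(T-t)^{-1},
$$

which completes assertion 2.

The last step has length comparable to $1$, and $h_{N-1}\sim1$. By (5.5), it contains a time $t_*$ with $|b(t_*)|\gtrsim1$. By (2.2), $|u(t_*,x)|=|b(t_*)|/k$ for every $x$, and $\|\psi(t_*)\|_{L^1}\ge|b(t_*)|/|\iota|$. Assertion 3 follows after decreasing $\delta$. ∎

*Proof of Theorem 2.* Let $(\Psi_T,b_T)$ be the solutions just constructed for $\nu=\kappa=0$, translated so that they start at time $-T$. By (2.2), (2.3) and conservation of mass, $b_T$ and $\dot b_T$ are uniformly bounded. Along a sequence $T\to\infty$, the functions $b_T$ therefore converge locally uniformly on $\mathbb R$.

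For $-T\le t'\le-T_0$ and $t\ge t'$, the density $\Psi_T(t)$ is the push-forward of $\frac1{4\pi}+\psi_T(t')$ by the characteristic flow. For fixed $t'$, the push-forward of the constant converges uniformly as $T\to\infty$. By assertion 2 and (5.6), the push-forward of $\psi_T(t')$ is $O(|t'|^{-1})$ in $L^\infty$, uniformly in $T$ and locally uniformly in $t$.

Letting $t'\to-\infty$ shows that $\Psi_T$ is locally uniformly Cauchy. Its limit is a continuous solution of (1.1) on $\mathbb R$, and it inherits the bounds of assertion 2. ∎
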